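\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}\newcommand{\bA}{\mathbb A}\newcommand{\bT}{\mathbb T}
\newcommand{\cS}{\mathcal S}\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fa}{\mathfrak a}
\newcommand{\tU}{\widetilde U}\newcommand{\Gad}{G_{\rm ad}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
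\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Spec}{Spec}

\title[Skein algebras beyond the Azumaya locus]{Irreducible representations of $\SL(n)$-skein algebras beyond the Azumaya locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify irreducible representations of higher rank skein algebras at odd roots of unity over reducible characters, and compute their dimensions. Consider a closed surface of genus at least two and a character whose summands are pairwise non-isomorphic. The irreducible representations of the $\SL(n)$-skein algebra over this character are indexed by the lattice points of a zonotope. Their dimensions are given by weight multiplicities in a tensor power of the Steinberg module. For a once-punctured surface with unramified peripheral eigenvalues, we classify the irreducible representations over every character, with a dimension formula of Weyl type. In both cases we also determine the completed skein algebra. The proofs work for every simple simply connected group.
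\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The $\SL(n)$-skein algebra of a surface quantizes its $\SL(n,\bC)$-character variety \cite{Sik05}. At a root of unity it has a large center, and an irreducible representation determines a character of the surface group, called its classical shadow. This was discovered by Bonahon and Wong for $n=2$ \cite{BW16a}. The basic problem of the subject is to list the irreducible representations with a given shadow.

The Unicity theorem \cite{BG02,FKBL19} solves this problem generically. Over a dense open subset of the spectrum of the center, the Azumaya locus, there is exactly one irreducible representation, and its dimension is the PI-degree. Much is now known about this locus in higher rank.
\begin{enumerate}
\item Karuo and Wang \cite{KW24} computed the centers and PI-degrees of stated $\SL(n)$-skein algebras.
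\item Ganev, Jordan and Safronov \cite{GJS} proved that the quantized character variety of a closed surface is Azumaya over the closed orbits with central stabilizer.
\item Baseilhac, Faitg and Roche \cite{BFR26} computed the centers and PI-degrees of graph algebras in every Lie type.
\item The recent preprint \cite{Div26} treats the Unicity theorem for higher rank skein algebras of closed surfaces.
\end{enumerate}

These results say little about the smaller symplectic leaves, which consist of reducible characters. A representation-theoretic interpretation of the leaves is one of the goals proposed in \cite[Section 1.3]{KW24}. For $n=2$, Karuo and Korinman posed the classification problem and computed the Azumaya locus for closed surfaces \cite{KK22}; see also \cite{KK23,Yu23}. For $n\ge3$ we know of no published list of the irreducible representations over a reducible character.

There are two difficulties. The explicit bases used in rank one are not available. Moreover, the skein algebra is a ring of invariants for Lusztig's quantum group, and taking these invariants is not exact.

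\subsection{Main results}
Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $\Sigma^\circ$ be $\Sigma$ with one puncture. Let $\ell>n$ be odd and prime to $n$, and let $q^{1/n}$ be a primitive $\ell$-th root of unity. We write $\cS_n(\Sigma)$ and $\cS_n(\Sigma^\circ)$ for the $\SL(n)$-skein algebras over $\bC$. A representation \textbf{lies over} $\chi$ if its classical shadow is $\chi$; see Section~\ref{sec:skein}.

Write a semisimple representation of the fundamental group as $\chi=\chi_1\oplus\dots\oplus\chi_k$, with $\chi_i$ irreducible of dimension $n_i$. Put
$$[\ell](x)=x^{-(\ell-1)/2}+x^{-(\ell-3)/2}+\dots+x^{(\ell-1)/2},\qquad \delta=(g-1)\sum_i n_i^2+k-g,$$
and define integers $\theta_m(\beta)$, for $\beta\in\bZ^k$, by
$$\prod_{i<j}[\ell](x_i/x_j)^{\,m\,n_in_j}=\sum_\beta\theta_m(\beta)\,x^\beta .$$

\begin{introthm}[Theorem~\ref{thm:closed}]\label{intro:closed}
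Let $\chi$ be a character of $\pi_1\Sigma$ whose summands are pairwise non-isomorphic. The irreducible representations of $\cS_n(\Sigma)$ over $\chi$ are indexed by the $\nu\in\bZ^k$ such that $\sum_i\nu_i=0$ and
\begin{equation}\label{eq:zonotope}
\ell\sum_{i\in I}\nu_i\le(\ell-1)(g-1)\sum_{i\in I,\ j\notin I}n_in_j\qquad\text{for all }I\subset\{1,\dots,k\}.
\end{equation}
The representation indexed by $\nu$ has dimension $\ell^{\delta}\,\theta_{2g-2}(\ell\nu)$.
\end{introthm}

The symplectic leaf through $\chi$ has dimension $2\delta$, so all these dimensions are divisible by $\ell$ to the power of half the dimension of the leaf. For $k=1$ we recover the generic dimension $\ell^{(g-1)(n^2-1)}$. For $k=2$ there are $2\lfloor(\ell-1)(g-1)n_1n_2/\ell\rfloor+1$ irreducible representations. For $n=3$ and $g=2$, a sum of three distinct one-dimensional characters carries exactly seven. One has dimension $\ell^6(\ell^2+1)/2$, and the other six have dimension $\ell^6(\ell^2-1)/12$.

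For the punctured surface, repeated summands are allowed. The loops around the puncture are central. In an irreducible representation their values are recorded by an unordered tuple $z=(z_1,\dots,z_n)$ with product $1$, and the $z_j^\ell$ are the eigenvalues of the peripheral holonomy of $\chi$. Call $z$ \textbf{unramified} if $z_i^\ell=z_j^\ell$ implies $z_i=z_j$.

For unramified $z$, the eigenvalues of the peripheral holonomy of $\chi_i$ single out $n_i$ of the $z_j$. Their product is $q^{2\kappa_i}$ for a unique $\kappa_i\in\bZ/\ell$. Let $W_\chi$ be the group of permutations of $\{1,\dots,k\}$ preserving the isomorphism classes of the $\chi_i$. Let $\rho_\chi$ be half the sum of the vectors $\varepsilon_i-\varepsilon_j$ with $i<j$ and $\chi_i\cong\chi_j$.

\begin{introthm}[Theorem~\ref{thm:punctured}]\label{intro:punctured}
Let $\chi$ be any character of $\pi_1\Sigma^\circ$, and let $z$ be unramified and compatible with $\chi$. Consider the $\beta\in\bZ^k$ with $\sum_i\beta_i=0$ and $\beta_i\equiv\kappa_i\pmod\ell$, such that $\beta_i\ge\beta_j$ whenever $i<j$ and $\chi_i\cong\chi_j$. Put
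$$d(\beta)=\ell^{\,\delta+\sum_i\binom{n_i}2}\sum_{w\in W_\chi}\sgn(w)\,\theta_{2g-1}(\beta+\ell\rho_\chi-\ell w\rho_\chi).$$
The irreducible representations of $\cS_n(\Sigma^\circ)$ over $(\chi,z)$ are indexed by the $\beta$ with $d(\beta)\neq0$. The one indexed by $\beta$ has dimension $d(\beta)$.
\end{introthm}

Thus all irreducible representations of $\cS_n(\Sigma^\circ)$ are classified, except for those with ramified $z$. This includes the trivial character with $z=(1,\dots,1)$, where the stabilizer is the whole group.

The next theorem also controls the non-semisimple representations.

\begin{introthm}[Theorems~\ref{thm:closed} and \ref{thm:punctured}]\label{intro:local}
In the setting of Theorem~\ref{intro:closed} or \ref{intro:punctured}, let $H\subset\mathrm{PGL}(n)$ be the stabilizer of $\chi$. Let $(\widehat\cO,\fm)$ be the completed local ring of a Luna slice to its orbit in the representation variety. The completion of the skein algebra at $\chi$, respectively at $(\chi,z)$, is
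$$\varprojlim_j\ \bigl(\End(M)\otimes\widehat\cO/\fm^j\bigr)^H .$$
Here $M$ is a projective representation of $H$ whose character is given by \eqref{eq:charclosed}, respectively \eqref{eq:charpunctured}.
\end{introthm}

We use the Frobenius Hamiltonian reduction of \cite{GJS}, which goes back to \cite{BFG06,VV10}. There the reduction is shown to be Azumaya where the adjoint group acts freely. We show that it remains Azumaya on the character \emph{stack} wherever the stabilizer contains no unipotent element other than $1$. The key step is Theorem~\ref{thm:projective}. It is proved by playing the deformation in $q$ against the Ginzburg--Kumar description \cite{GK93} of the cohomology of the small quantum group. We then compute the action of the stabilizer on the fiber by moving to an abelian character.

The answer resembles the decomposition of a Frobenius pushforward into modules of covariants \cite{SVdB97}. Quantized hypertoric varieties, which are related to the local models here, were studied in \cite{Sta13,Gan18}.

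\subsection{Further directions}
We do not obtain a complete classification for closed surfaces. Characters with a repeated summand remain untreated, as do ramified $z$, several punctures, and even roots of unity. In the first two cases nilpotent elements of the stabilizer enter the cohomology of the small quantum group, and one should expect representations of a different kind. For instance, the Witten--Reshetikhin--Turaev representation for $n=2$ lies over a central character \cite{BW16b}, and its dimension is a Verlinde number.

\section{Preliminaries}

\subsection{Notations}
Let $G$ be a simple simply connected complex group of rank $r$, with Lie algebra $\fg$, adjoint group $\Gad$ and maximal torus $T$. We write $\Phi\supset\Phi^+$ for the roots, $N=|\Phi^+|$, $Q\subset P$ for the root and weight lattices, $W$ for the Weyl group, and $\rho$ for the half sum of the positive roots. The invariant form satisfies $(\alpha,\alpha)=2$ for short roots. The big Bruhat cell is $G^\circ$. Throughout, $g\ge2$ and the following holds.

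\smallskip
\noindent\textbf{Condition $(\ast)$.} The integer $\ell$ is odd and larger than the Coxeter number. It is prime to $|P/Q|$, and also to $3$ in type $G_2$. The number $q$ is a primitive $\ell$-th root of unity, and fractional powers of $q$ are taken among the $\ell$-th roots of unity.
\smallskip

For $\beta\in P$, define $q^\beta\in T$ by $\lambda(q^\beta)=q^{(\beta,\lambda)}$ for $\lambda\in P$. This identifies $Q/\ell Q=P/\ell P$ with the $\ell$-torsion of $T$.

For a standard Levi subgroup $L$, let $L'$ be its derived subgroup, which is simply connected, and let $T'=T\cap L'$. We use $\Phi_L,Q_L,W_L,r_L,N_L$ for the data of $L'$. The lattice $\Lambda_L=Q/Q_L$ is the character lattice of the torus $S_L=Z(L)/Z(G)\subset\Gad$. We write $\beta\mapsto\bar\beta$ for the projection $Q\to\Lambda_L$. Put
$$\sigma=\prod_{\alpha\in\Phi^+}[\ell](e^\alpha)\in\bZ[Q],\qquad \sigma_{G/L}=\prod_{\alpha\in\Phi^+\setminus\Phi_L}[\ell](e^{\bar\alpha})\in\bZ[\Lambda_L],$$
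$$\delta_L=(g-1)\dim L'+g(r-r_L).$$
Thus $\sigma$ is the character of the Steinberg module. For an element $f$ of a group ring, $f[\beta]$ is the coefficient of $e^\beta$. For a subset $C$ of the group, $f|_C$ is the sum of the terms with exponent in $C$.

\subsection{Quantum groups}
Let $\bA$ be the local ring at $v=q$ of the ring of quantum parameters, and put $\hbar=v-q$. Let $U$ be Lusztig's quantum group at $q$, let $u=u^-u^0u^+$ be the small quantum group, and let $\tU$ be the De Concini--Kac algebra. Then $\tU$ is free over its central subalgebra
$$Z_0=\bC[E_\alpha^\ell,F_\alpha^\ell,K_i^{\pm\ell}],$$
and $u=\tU/Z_0^+\tU$, where $Z_0^+$ is the augmentation ideal.

All $U$-modules are integrable of type 1, and hence graded by $P$. If $M$ is a $U$-module, the quantum Frobenius map \cite{Lus90} makes $M^u$ and $H^*(u,M)$ into $G$-modules, and $M^U=(M^u)^G$. A vector of $G$-weight $\nu$ has degree $\ell\nu$.

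\begin{thm}[\cite{GK93}; see also \cite{BNPP}]\label{thm:GK}
The algebra $H^*(u,\bC)$ is $G$-equivariantly isomorphic to the coordinate ring of the nilpotent cone $\cN\subset\fg$, with $H^2(u,\bC)=\fg^*$. For every finite-dimensional $u$-module $M$, the $H^*(u,\bC)$-module $H^*(u,M)$ is finitely generated.
\end{thm}

Let $\cR$ be the reflection equation algebra. It is the $U$-module algebra spanned by the matrix coefficients $c_{\varphi,w}$ of finite-dimensional $U$-modules, with the coadjoint action. It contains $\cO(G)$ as a central subalgebra. We use the following facts from \cite{DCKP,BG97,GJS,BFR26}.

\begin{enumerate}
\item[(R1)] After a finite \'etale base change over $G^\circ$, the Drinfeld map identifies $\cR$ with the simply connected De Concini--Kac algebra, preserving degrees. The fiber of $\cR$ at $1\in G$ is $u$.
\item[(R2)] We have $\cR^U\cong\cO(T/W)$, and the inclusion $\cO(G)^G\subset\cR^U$ corresponds to $z\mapsto z^\ell$. For $t\in T$, consider the baby Verma module generated by a vector killed by the $E_i$ on which $K_\lambda$ acts by $\lambda(t)$. It has dimension $\ell^N$, and it lies over $t^{2\ell}\in G$ and over $t^2q^{2\rho}\in T/W$.
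\item[(R3)] Call $z\in T$ \textbf{unramified} if $z$ and $z^\ell$ have the same stabilizer in $W$. Equivalently, the $\ell$-th power map of $T/W$ is \'etale at $z$. If $y\in G^\circ$ and $z$ is unramified, then $\cR$ is Azumaya of degree $\ell^N$ over $G\times_{T/W}T/W$ at the point $(y,z)$.
\end{enumerate}
Statement (R3) holds because the Azumaya locus of the De Concini--Kac algebra is the smooth locus of its center \cite{BG97}. Another common convention inverts both $y$ and $z$ in (R2). It changes the sign of $\kappa$ below and gives the same list of dimensions.

\subsection{The graph algebra}
Let $\cD$ be the graph algebra of genus $g$ at $q$. It is denoted by $A_{S^\circ}$ in \cite{GJS} and by $\mathcal L^\epsilon_{g,0}$ in \cite{BFR26}. We write all actions on the left. Let $\mu\colon G^{2g}\to G$ be the product of $g$ commutators, and let $Y$ be the scheme $\mu^{-1}(1)$.

\begin{thm}[\cite{GJS,BFR26}]\label{thm:D}
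The $U$-module algebra $\cD$ has the following properties.
\begin{enumerate}
\item[(a)] As a $U$-module, $\cD=\cR^{\otimes2g}$. It is the specialization of an $\bA$-free integrable module $\cD_\bA$ over Lusztig's integral form.
\item[(b)] The subalgebra $Z=\cO(G^{2g})$ is central, and $U$ acts on it through the conjugation action of $G$. The algebra $\cD$ is a free $Z$-module of finite rank, and its fiber at $(1,\dots,1)$ is $(u^*)^{\otimes2g}$.
\item[(c)] There is an equivariant algebra map $\mu_q\colon\cR\to\cD$ restricting to $\mu^*$ on $\cO(G)$. The centralizer of its image is $\cD^u$. Over $Y$ the map $\mu_q$ factors through $u$, and the action of $u$ on $\cD|_Y$ is the adjoint action defined by $\mu_q$.
\item[(d)] The algebra $\cD$ is Azumaya over $\mu^{-1}(G^\circ)$.
\end{enumerate}
\end{thm}

For $x\in\mu^{-1}(G^\circ)$, we write the fiber as $\cD_x=\End(V_x)$. Let $I\subset\cR$ be the kernel of the counit, and write $\cD I$ for the left ideal $\cD\mu_q(I)$.

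\subsection{Skein algebras}\label{sec:skein}
Let $\cS(\Sigma)$ and $\cS(\Sigma^\circ)$ be the skein algebras of the ribbon category of tilting $U$-modules.

For $G=\SL(n)$, this category is the additive idempotent completion of the web category \cite{CKM,Eli15}. Since $[n]!\ne0$, Sikora's relations present the same skein theory \cite{Pou22}. We therefore obtain the $\SL(n)$-skein algebras of \cite{Sik05,LS21}, up to the usual change of signs by a spin structure.

Let $\cC=\bigoplus_X\cD\otimes X^*\otimes X$, where $X$ runs over the isomorphism classes of tilting modules. Define a map of equivariant left $\cD$-modules by
$$p\colon\cC\to\cD,\qquad d\otimes\varphi\otimes w\mapsto d\,\mu_q\bigl(c_{\varphi,w}-\varphi(w)\bigr).$$
Matrix coefficients of tilting modules span $\cR$, so the image of $p$ is $\cD I$.

\begin{prop}\label{prop:skein}
We have $\cS(\Sigma^\circ)\cong\cD^U$ and $\cS(\Sigma)\cong\cD^U/p(\cC^U)$. The peripheral loops span $\mu_q(\cR^U)$.
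\end{prop}
\begin{proof}
Regard $\Sigma^\circ$ as a disk with $2g$ bands, and let $X$ be a tilting module. By excision \cite{Coo23}, the skein module of $\Sigma^\circ$ with one boundary point colored by $X$ is the coend
\begin{equation}\label{eq:coend}
\int^{X_1,\dots,X_{2g}}\bigl(X_1^*\otimes X_1\otimes\dots\otimes X_{2g}^*\otimes X_{2g}\otimes X\bigr)^U
\end{equation}
over tilting modules; we have reordered the factors with the braiding. Taking matrix coefficients gives the holonomy map from \eqref{eq:coend} to $(\cD\otimes X)^U$. This map respects stacking, and $\mu_q$ is induced by a collar of the boundary \cite{BZBJ18a,BZBJ18b}. We show that the holonomy map is bijective.

Let $\pi$ be a finite saturated set of dominant weights. Let $\cR_\pi\subset\cR$ be the dual of the generalized $q$-Schur algebra, let $\bT$ be its full tilting module, and let $R=\End_U(\bT)$. By Ringel duality \cite{Rin91}, $R$ has finite global dimension and $\bT^*\otimes^{\mathbb L}_R\bT=\cR_\pi$. A finite projective resolution of the bimodule $R$ therefore gives a finite resolution of $\cR_\pi$ by summands of sums of copies of $\bT^*\otimes\bT$.

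Tensor products of tilting modules are tilting \cite{And92}. So we obtain a finite left resolution of $\cR_\pi^{\otimes2g}\otimes X$ by tilting modules. Tilting modules have no higher $U$-cohomology, so the resolution stays exact after taking invariants. The resulting presentation of $(\cR_\pi^{\otimes2g}\otimes X)^U$ is a presentation of the coend \eqref{eq:coend} over the summands of $\bT$. Passing to the limit over $\pi$ proves bijectivity. The case $X=\bC$ gives the first claim and the last one.

The algebra $\cS(\Sigma)$ is the quotient of $\cS(\Sigma^\circ)$ by the slides of a strand across the puncture. Remove a short piece of such a strand, colored by $X$. What remains is an arbitrary element of $(\cD\otimes X^*\otimes X)^U$. The two ways of closing it up, on either side of the puncture, are given by the counit and by $\mu_q$. So the slide relations span $p(\cC^U)$.
\end{proof}

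Both skein algebras are thus finite over the central image of $Z^G$. A module \textbf{lies over} a point $\chi\in G^{2g}/\!/G$ if it is killed by the maximal ideal $\fm_\chi\subset Z^G$. A module of $\cS(\Sigma^\circ)$ lies over $(\chi,z)$ if, in addition, $\cR^U$ acts through $z\in T/W$.

\subsection{The commutator map}
The next lemma is well known.

\begin{lem}\label{lem:commutator}
The map $\mu\colon L^{2g}\to L'$ is flat and surjective, with irreducible fibers.
\end{lem}
\begin{proof}
The group $L$ is the quotient of $Z(L)^\circ\times L'$ by a finite central subgroup, so we may replace $L$ by $L'$. Over a finite field $F$, Frobenius' formula shows that the fiber over $y$ has
$$|L'(F)|^{2g-1}\sum_\psi\psi(y)\psi(1)^{1-2g}$$
points, where $\psi$ runs over the irreducible characters of $L'(F)$. By \cite{LiSh05}, the sum of $\psi(1)^{-2}$ over nontrivial $\psi$ tends to $0$ as $|F|\to\infty$. So the fiber has $(1+o(1))|F|^{(2g-1)\dim L'}$ points.

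Every component of a fiber has dimension at least $(2g-1)\dim L'$. By the Lang--Weil estimate, each fiber is geometrically irreducible of exactly this dimension. This passes to characteristic zero by constructibility. An equidimensional map of smooth varieties is flat.
\end{proof}

We will use that a flat map with irreducible fibers over an irreducible base has irreducible source.

\section{The action of the small quantum group}

\subsection{Projectivity and exactness}
Let $\Omega\subset G^{2g}$ be the set of points whose centralizer in $\fg$ contains no nonzero nilpotent element. It is $G$-stable. It is open because the projectivization of $\cN$ is complete.

\begin{thm}\label{thm:projective}
For $x\in\Omega$, the fiber $\cD_x$ is a projective $u$-module.
\end{thm}

The proof is given in Section~\ref{sec:proof}. We first record a consequence.

\begin{lem}\label{lem:exact}
Let $M\to M''$ be a surjection of $u$-equivariant left $\cD$-modules. Then the map of $Z$-modules $M^u\to(M'')^u$ is surjective after localization at any $x\in\Omega$.
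\end{lem}
\begin{proof}
Localize at $x$, and let $\lambda\in u$ be a nonzero left integral. The invariants of a projective $u$-module are the image of $\lambda$. By Theorem~\ref{thm:projective}, there is $d\in\cD$ such that the invariant element $a=\lambda\cdot d$ has image $1$ in $\cD_x$. By Nakayama's lemma $a$ is invertible, and $d'=a^{-1}d$ satisfies $\lambda\cdot d'=1$.

Let $m''\in(M'')^u$, and lift it to $m\in M$. Then $\lambda\cdot(d'm)$ is invariant, and its image is $(\lambda\cdot d')m''=m''$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:projective}}\label{sec:proof}
Let $a_1,\dots,a_{\dim G}$ be the elements $E_\alpha^\ell$, $F_\alpha^\ell$ and $K_i^\ell-1$. They form a basis of $\fa=Z_0^+/(Z_0^+)^2$.

\smallskip
\noindent\textbf{Step 1: the transgression.}
Since $\tU$ is free over its central subalgebra $Z_0$, the change of rings spectral sequence gives an exact sequence
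\begin{equation}\label{eq:five}
H^1(\tU,M)\longrightarrow\Hom(\fa,M^u)\xrightarrow{\ \tau\ }H^2(u,M).
\end{equation}
It is natural in the $u$-module $M$, and the first map restricts a cocycle to $Z_0$.

The augmentation ideal of $\tU$ equals its square. Indeed, the relations $K_iE_i=q_i^2E_iK_i$ and $K_iF_i=q_i^{-2}F_iK_i$ put $E_i$ and $F_i$ in the square, and the relation for $[E_i,F_i]$ then puts $K_i-1$ there. So $H^1(\tU,\bC)=0$, and $\tau$ is injective for $M=\bC$.

Let $\tau_j\in H^2(u,\bC)=\fg^*$ be the image of the basis vector dual to $a_j$. It is nonzero and has degree $-\deg a_j$. Let $\fn=\bigoplus_{\alpha>0}\bC e_\alpha$. If $a_j=E_\alpha^\ell$, then $\tau_j$ is a nonzero multiple of the coordinate function of $e_\alpha$. All other $\tau_j$ vanish on $\fn$.

By naturality, for general $M$ the transgression of the map $a_j\mapsto m_j$ is $\sum_j\tau_j\cdot m_j$.

\smallskip
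\noindent\textbf{Step 2: relations coming from the deformation.}
Let $f\in Z$, and choose a lift $\tilde f\in\cD_\bA$. The De Concini--Kac form $\tU_\bA$ acts on $\cD_\bA$. Since $f$ is $u$-invariant and $\cD_\bA$ is torsion-free, we can define
$$c(a)=\hbar^{-1}\bigl(a\cdot\tilde f-\varepsilon(a)\tilde f\bigr)\bmod\hbar\ \in\cD\qquad(a\in\tU_\bA).$$
We have $c(ab)=a\cdot c(b)+\varepsilon(b)c(a)$ and $c(\hbar a)=0$. So $c$ is a $1$-cocycle on $\tU$ with values in $\cD$.

The operator $E_\alpha^\ell=[\ell]_\alpha!\,E_\alpha^{(\ell)}$ is divisible by $\hbar$ on integrable modules, and so are $F_\alpha^\ell$ and $K_i^\ell-1$. Hence $c(a_j)=\xi_jf$, where $\xi_j$ is an operator that preserves the $U$-submodule $Z$ and does not depend on $f$.

The factorial $[\ell]_\alpha!$ has a simple zero at $q$, and the Frobenius map sends $E_\alpha^{(\ell)}$ to a root vector. So for $a_j=E_\alpha^\ell$, the operator $\xi_j$ on $Z$ is a nonzero multiple of the vector field $e_\alpha$ of the conjugation action.

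Let $\cJ$ be the kernel of the $G$-equivariant algebra map
$$\cO(G^{2g}\times\cN)=H^*(u,Z)\longrightarrow H^*(u,\cD).$$
By exactness of \eqref{eq:five} for $M=\cD$, we have
\begin{equation}\label{eq:relation}
\sum_j(\xi_jf)\otimes\tau_j\in\cJ\qquad\text{for all }f\in Z.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the zero set of $\cJ$.}
Suppose that $\cJ$ vanishes at $(x,e)$ with $x\in\Omega$. We claim that $e=0$. Both $\cJ$ and $\Omega$ are $G$-stable, so we may assume that $e=\sum_{\alpha>0}c_\alpha e_\alpha$ lies in $\fn$.

Evaluate \eqref{eq:relation} at $(x,e)$. We obtain $(e'f)(x)=0$ for all $f\in Z$, where $e'=\sum_\alpha b_\alpha c_\alpha e_\alpha$ and the constants $b_\alpha$ are nonzero. Thus the nilpotent element $e'$ centralizes $x$. Since $x\in\Omega$, we get $e'=0$, and hence $e=0$.

\smallskip
\noindent\textbf{Step 4: conclusion.}
Let $x\in\Omega$, and let $X$ be a finite-dimensional $u$-module. The space
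$$\Ext^*_u(X,\cD_x)=H^*(u,\cD_x\otimes X^*)$$
is a module over $H^*(u,\cD)$ by cup product, and $Z$ acts on it by evaluation at $x$. So $\cO(\cN)$ acts through its quotient by the specialization of $\cJ$ at $x$. This quotient is finite-dimensional by Step 3.

By Theorem~\ref{thm:GK}, $\Ext^*_u(X,\cD_x)$ is therefore finite-dimensional. Taking for $X$ the sum of the simple modules, we see that $\cD_x$ has finite injective dimension. Since $u$ is self-injective, $\cD_x$ is projective. \qed

\section{Equivariant Azumaya algebras}
This section contains two standard tools.

\begin{prop}\label{prop:descent}
Let $X$ be an affine $\Gad$-scheme of finite type, and let $\cB$ be an equivariant $\cO(X)$-algebra which is finite as a module. Let $x\in X$ have closed orbit, stabilizer $H$, and image $\chi\in X/\!/G$. Suppose that $\cB$ is Azumaya at $x$, with fiber $\End(M)$.
\begin{enumerate}
\item[(a)] The simple $\cB^G$-modules killed by $\fm_\chi$ are the nonzero multiplicity spaces of the projective $H$-representation $M$. These are pairwise non-isomorphic.
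\item[(b)] The $\fm_\chi$-adic completion of $\cB^G$ is $\varprojlim_j(\End(M)\otimes\widehat\cO/\fm^j)^H$, where $(\widehat\cO,\fm)$ is the completed local ring at $x$ of a Luna slice.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathfrak i$ be the ideal of the orbit of $x$. Fix $a\ge1$ and put $\cB'=\cB/\fm_\chi^a\cB$. The module $K=\bigcap_j\mathfrak i^j\cB'$ satisfies $\mathfrak iK=K$. So its support is a closed $G$-stable subset of the fiber over $\chi$ which misses the closed orbit. Hence $K=0$. Since $(\cB')^G$ is finite-dimensional, we get $(\mathfrak i^j\cB)^G\subset\fm_\chi^a\cB^G$ for large $j$. Also $\fm_\chi\subset\mathfrak i$. So the filtrations $(\mathfrak i^j\cB)^G$ and $\fm_\chi^a\cB^G$ are cofinal.

It follows that the surjection
$$\cB^G/\fm_\chi\cB^G\to(\cB/\mathfrak i\cB)^G=\End(M)^H$$
has nilpotent kernel. The target is the product of the endomorphism algebras of the multiplicity spaces. This proves (a).

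By the slice theorem \cite{Lun73}, we have $(\cB/\mathfrak i^j\cB)^G=(\cB\otimes\widehat\cO/\fm^j)^H$. Since $H$ is reductive and $\End(M)$ is separable, the surjections $\cB\otimes\widehat\cO/\fm^j\to\End(M)$ have compatible $H$-equivariant algebra sections. As $\cB$ is Azumaya at $x$, they give equivariant isomorphisms $\End(M)\otimes\widehat\cO/\fm^j\cong\cB\otimes\widehat\cO/\fm^j$. This proves (b).
\end{proof}

A grading of $\End(M)$ by a lattice comes from a grading of $M$, which is unique up to a shift. So $\ch M$ is defined up to a monomial factor. We write $\doteq$ for equality up to such a factor.

\begin{lem}\label{lem:rigid}
Let $\cB$ be an Azumaya algebra on a connected variety. Suppose that $\cB$ is graded by a lattice, with the functions on the base in degree $0$. Then \'etale locally $\cB$ is the endomorphism algebra of a graded vector bundle. In particular, the characters of the simple modules of the fibers agree up to monomial factors.
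\end{lem}
\begin{proof}
\'Etale locally, the grading is a homomorphism from a split torus to a projective linear group. It lifts locally to the general linear group, because a central extension of a torus by $\mathbb G_m$ splits locally. The graded pieces of a vector bundle have locally constant ranks.
\end{proof}

The torus $S_L$ fixes $L^{2g}$ pointwise, and $\Lambda_L$ is torsion-free. Hence the restriction of $\cD$ to $L^{2g}$ is graded by $\Lambda_L$, with the functions on $L^{2g}$ in degree $0$. We will apply Lemma~\ref{lem:rigid} to this grading.

\section{Closed surfaces}

\subsection{The reduction by the small quantum group}
By Theorem~\ref{thm:D}(c), $(\cD I)^u$ is a two-sided ideal of $\cD^u$. Put
$$\cB=\cD^u/(\cD I)^u .$$
This is a $\Gad$-equivariant algebra which is finite over $\cO(Y)$.

\begin{prop}\label{prop:B}
For $x\in Y\cap\Omega$, the $u$-module $V_x$ is projective. The algebra $\cB$ is locally free over $Y\cap\Omega$, and its fiber at $x$ is $\End(V_x^u)$.
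\end{prop}
\begin{proof}
By Theorems~\ref{thm:D}(c) and \ref{thm:projective}, the module $V_x\otimes V_x^*$ is projective. So is $V_x$, which is a summand of $V_x\otimes V_x^*\otimes V_x$.

Let $R$ be the completed local ring of $Y$ at $x$, and let $\cD_R=\cD\otimes_ZR$. By Lemma~\ref{lem:exact}, we have $\cB\otimes R=\cD_R^u/(\cD_RI)^u$. Write $\cD_R=\End_R(\cV)$, with $\cV$ free over $R$. Since $V_x$ is projective, Nakayama's lemma gives $\cV\cong V_x\otimes R$ as modules over $u\otimes R$. Therefore
$$\cD_R^u=\End_u(V_x)\otimes R,\qquad \cD_RI=\{\varphi\in\End(V_x):\varphi(V_x^u)=0\}\otimes R .$$
The module $V_x$ is also injective, so every linear endomorphism of $V_x^u$ extends to a $u$-endomorphism of $V_x$. Thus $\cB\otimes R=\End(V_x^u)\otimes R$.
\end{proof}

\subsection{The Steinberg character}

\begin{lem}\label{lem:steinberg}
Let $m\ge1$, let $\kappa\in Q$, and let $C=\kappa+\ell Q$.
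\begin{enumerate}
\item[(a)] The coefficients of $\sigma^m|_C$ have sum $\ell^{mN-r}$. If $m\ge2$, the barycenter of $\sigma^m|_C$ is $0$.
\item[(b)] The image of $\sigma^m|_C$ in $\bZ[\Lambda_L]$ is $\ell^{mN_L-r_L}\,\sigma_{G/L}^m\big|_{\bar\kappa+\ell\Lambda_L}$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $\sigma$ as a function on $\Hom(Q,\bC^*)$. Let $s\ne1$ be an $\ell$-torsion point. Then $\alpha(s)\neq1$ for some positive root $\alpha$, so $\sigma(s)=0$. For $m\ge2$, the first derivatives of $\sigma^m$ vanish at $s$. They also vanish at $1$, since $\sigma$ is invariant under inversion. Fourier inversion on $Q/\ell Q$ gives (a).

For (b), write $\sigma=\sigma_L\sigma'$, where $\sigma_L$ collects the roots in $\Phi_L$. Let $e^\beta$ be a monomial of $(\sigma')^m$. There is $\beta'\in Q_L$ with $\beta+\beta'\in C$ if and only if $\bar\beta\in\bar\kappa+\ell\Lambda_L$. In that case the possible $\beta'$ form one class modulo $\ell Q_L$. By the argument for (a), applied to $L'$, this class has total multiplicity $\ell^{mN_L-r_L}$ in $\sigma_L^m$.
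\end{proof}

\subsection{Abelian characters}
A \textbf{graded $u$-module} is a $Q$-graded module on which $K_i$ acts in degree $\beta$ by $q^{(\alpha_i,\beta)}$. For $\beta\in Q$, let
$$F_\beta=\Hom_{u^0}(u,\bC_\beta).$$
This graded module is injective, and hence projective. The triangular decomposition of $u$ gives
\begin{equation}\label{eq:F}
\ch F_\beta=e^\beta\sigma^2,\qquad \ch F_\beta^{u^+}=e^{\beta+(\ell-1)\rho}\sigma,\qquad \ch F_\beta^{u}=\begin{cases}e^\beta&\beta\in\ell Q,\\0&\text{otherwise.}\end{cases}
\end{equation}
A projective graded module is determined by its character. Indeed, by reciprocity the characters of the indecomposable ones are unitriangular with respect to those of the baby Verma modules \cite{APW92}.

\begin{prop}\label{prop:abelian}
Let $x\in T^{2g}$ have a regular coordinate. The grading of $\cD_x$ is induced by a grading of $V_x$ for which
$$V_x\cong\bigoplus_\beta F_\beta^{\oplus a_\beta},\qquad\sum_\beta a_\beta e^\beta=\ell^{gr}\sigma^{2g-2}.$$
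\end{prop}
\begin{proof}
The point $x$ lies in $Y\cap\Omega$. The restriction of $\cD$ to $T^{2g}$ is a $Q$-graded vector bundle. So by Theorem~\ref{thm:D}(b),
$$\ch\End(V_x)=(\ch u^*)^{2g}=\ell^{2gr}\sigma^{4g}.$$
The left side is the product of $\ch V_x$ and its image under $e^\beta\mapsto e^{-\beta}$. Roots are primitive in $Q$. So, up to units, the irreducible factors of the right side in $\bZ[Q]$ are prime numbers and cyclotomic polynomials in the $e^\alpha$. Each of them is fixed by this involution up to a unit. Unique factorization gives $\ch V_x\doteq\ell^{gr}\sigma^{2g}$.

Conjugation by $\mu_q(K_i)$ acts on the degree $\beta$ part of $\End(V_x)$ by $q^{(\alpha_i,\beta)}$. So $K_i$ acts on the degree $\beta$ part of $V_x$ by $c_iq^{(\alpha_i,\beta)}$, where $c_i^\ell=1$. By Condition $(\ast)$, we can shift the grading so that all $c_i$ equal $1$.

Now $V_x$ is a graded $u$-module, and it is projective by Proposition~\ref{prop:B}. Its character is $e^\gamma\ell^{gr}\sigma^{2g}$ for some $\gamma\in Q$. By \eqref{eq:F}, it is a sum of modules $F_\beta$ with multiplicities given by $e^\gamma\ell^{gr}\sigma^{2g-2}$. It remains to prove that $\gamma\in\ell Q$, since a shift by $\ell Q$ preserves the condition $c_i=1$.

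By \eqref{eq:F},
$$\ch V_x^u=\bigl(e^\gamma\ell^{gr}\sigma^{2g-2}\bigr)\big|_{\ell Q}.$$
By Lemma~\ref{lem:steinberg}(a), this character is nonzero and has barycenter $\gamma$. So $\cB$ is Azumaya over the connected set $T^{2g}\cap\Omega$.

A representative of $w\in W$ in $G$ gives an isomorphism $\cB_x\cong\cB_{wx}$ which twists the grading by $w$. By Lemma~\ref{lem:rigid}, $w(\ch V_x^u)$ is a translate of $\ch V_x^u$. Both are supported on $\ell Q$, so comparing barycenters gives $w\gamma-\gamma\in\ell Q$. For simple reflections, this says that $\ell$ divides every $\langle\gamma,\alpha_i^\vee\rangle$. Hence $\gamma\in\ell P\cap Q=\ell Q$.
\end{proof}

\subsection{The classification}
Let $x\in G^{2g}$ have closed orbit, and suppose that its stabilizer $H\subset\Gad$ is connected. Let $S$ be a maximal torus of $H$. After conjugation, the centralizer of $S$ in $G$ is a standard Levi subgroup $L$. Then $x\in L^{2g}$. The torus $S_L$ contains $S$ and fixes $x$, so $S=S_L$. We use this notation in the rest of the paper.

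\begin{thm}\label{thm:closed}
Let $x\in Y$ have closed orbit and character $\chi$, and suppose that its stabilizer is the torus $S_L$. The simple $\cS(\Sigma)$-modules over $\chi$ are indexed by the $\nu\in\Lambda_L$ for which
$$d_\nu=\ell^{\delta_L}\,\sigma_{G/L}^{2g-2}[\ell\nu]$$
is nonzero. The module indexed by $\nu$ has dimension $d_\nu$. The completion of $\cS(\Sigma)$ at $\chi$ is as in Proposition~\ref{prop:descent}(b), with $X=Y$ and
\begin{equation}\label{eq:charclosed}
\ch M\doteq\ell^{\delta_L}\,\sigma_{G/L}^{2g-2}\big|_{\ell\Lambda_L}.
\end{equation}
Here a vector of $S_L$-weight $\nu$ is given degree $\ell\nu$.
\end{thm}
\begin{proof}
We have $x\in\Omega$. Since $\Omega$ is open and $G$-stable, it contains the whole fiber of $G^{2g}\to G^{2g}/\!/G$ over $\chi$.

By Proposition~\ref{prop:skein} and the reductivity of $G$, there is a surjection $\cS(\Sigma)\to\cB^G$ with kernel $K^G$, where $K=(\cD I)^u/p(\cC^u)$. By Lemma~\ref{lem:exact}, the $Z$-module $K$ vanishes at every point of $\Omega$. So the annihilator of an element of $K^G$ is a $G$-stable ideal with no zero on the fiber over $\chi$. Such an ideal contains an invariant function which is nonzero at $\chi$. Therefore $\cS(\Sigma)\to\cB^G$ is an isomorphism after localization at $\chi$.

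By Lemma~\ref{lem:commutator}, the variety $Y\cap L^{2g}$ is irreducible. So its open subset $Y\cap L^{2g}\cap\Omega$ is connected. This subset contains $x$, and also a point $x'\in T^{2g}$ with a regular coordinate. By Proposition~\ref{prop:abelian} and \eqref{eq:F},
$$\ch V_{x'}^u=\ell^{gr}\,\sigma^{2g-2}\big|_{\ell Q}\ne0 .$$
By Proposition~\ref{prop:B}, $\cB$ is therefore Azumaya along this subset. By Lemma~\ref{lem:rigid}, the character of $M=V_x^u$ is the image of $\ch V_{x'}^u$ in $\bZ[\Lambda_L]$, up to a monomial factor. Lemma~\ref{lem:steinberg}(b) now gives \eqref{eq:charclosed}, because $gr+(2g-2)N_L-r_L=\delta_L$.

The multiplicity spaces of the torus $S_L$ on $M$ are the graded pieces of $M$. The theorem follows from Proposition~\ref{prop:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:closed}]
For $G=\SL(n)$, the stabilizer of $\chi$ is a torus exactly when the summands are pairwise non-isomorphic. The group $L$ is block diagonal with blocks of sizes $n_i$. We have $\Lambda_L=\{\nu\in\bZ^k:\sum_i\nu_i=0\}$, $\delta_L=\delta$ and $\sigma_{G/L}^m[\beta]=\theta_m(\beta)$.

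The coefficient $\theta_{2g-2}(\beta)$ is nonzero if and only if
$$\beta=\sum_{i<j}f_{ij}(\varepsilon_i-\varepsilon_j)\qquad\text{with integers }\ |f_{ij}|\le(\ell-1)(g-1)n_in_j .$$
This is a flow problem on the complete graph with integral capacities. By the max-flow min-cut theorem, it has an integral solution for $\beta=\ell\nu$ if and only if \eqref{eq:zonotope} holds.
\end{proof}

For the example in the introduction, take $n=3$, $g=2$ and $k=3$. Then $\delta=4$, and \eqref{eq:zonotope} allows $\nu=0$ and the six roots. For $1\le j<\ell$, the Steinberg module has $6(\ell-j)$ weights of multiplicity $j$, and its zero weight has multiplicity $\ell$. So
$$\theta_2(0)=\ell^2+6\sum_jj^2(\ell-j)=\ell^2(\ell^2+1)/2 .$$
The seven coefficients add up to $\ell^4$ by Lemma~\ref{lem:steinberg}(a). By symmetry, each of the other six equals $\ell^2(\ell^2-1)/12$.

\section{Once-punctured surfaces}

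\subsection{The unramified locus}
Let $\widetilde X=G^{2g}\times_{T/W}T/W$. The fiber product is taken with respect to the conjugacy class of $\mu(x)$ and the $\ell$-th power map. By (R2) and Theorem~\ref{thm:D}(c), $\cD^u$ is a $\Gad$-equivariant algebra which is finite over $\cO(\widetilde X)$. By Proposition~\ref{prop:skein}, $\cS(\Sigma^\circ)=(\cD^u)^G$.

Let $\widetilde X^\circ\subset\widetilde X$ be the open set where $\mu(x)\in G^\circ$ and $z$ is unramified. For $(x,z)\in\widetilde X^\circ$, let $E_{x,z}$ be the simple $\cR$-module over $(\mu(x),z)$ given by (R3). Put
$$M_{x,z}=\Hom_\cR(E_{x,z},V_x).$$

\begin{prop}\label{prop:unram}
The algebra $\cD^u$ is locally free over $\widetilde X^\circ$, and its fiber at $(x,z)$ is $\End(M_{x,z})$.
\end{prop}
\begin{proof}
Let $R$ be the completed local ring of $G^{2g}$ at $x$, and write $\cD\otimes_ZR=\End_R(\cV)$. By Theorem~\ref{thm:D}(c) and flat base change, $\cD^u\otimes_ZR=\End_{\cR\otimes R}(\cV)$.

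The ring $\cO(\widetilde X)\otimes_ZR$ is a finite product of local rings. The factor at $z$ is $R$, because $z$ is unramified. Let $e$ be its idempotent. By (R3), $e(\cR\otimes_{\cO(G)}R)\cong\End(E_{x,z})\otimes R$. So $e\cV\cong E_{x,z}\otimes\mathcal M$ for a free $R$-module $\mathcal M$ with fiber $M_{x,z}$. The completion of $\cD^u$ at $(x,z)$ is then $\End_R(\mathcal M)$.
\end{proof}

\subsection{The classification}
Let $(x,z)\in\widetilde X$, with $z$ unramified. Suppose that $x$ has closed orbit and connected stabilizer $H$, and let $L$ be as before. Let $W_H$ be the Weyl group of $H$ with respect to $S_L$. Fix positive roots for $H$, and let $\rho_H$ be their half sum.

The semisimple part of $\mu(x)\in L'$ is $L$-conjugate to some $y\in T'$. Since $z$ is unramified, it has a unique representative in $T$ with $z^\ell=y$. The coset $zT'$ does not depend on the choice of $y$, and it is an $\ell$-torsion point of $T/T'$. So
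$$zT'=q^{2\kappa}T'$$
for some $\kappa\in Q$, and the class of $\bar\kappa$ in $\Lambda_L/\ell\Lambda_L$ is well defined.

\begin{thm}\label{thm:punctured}
Let $\chi$ be the character of $x$. For $H$-dominant $\beta\in\bar\kappa+\ell\Lambda_L$, put
$$d(\beta)=\ell^{\delta_L+N_L}\sum_{w\in W_H}\sgn(w)\,\sigma_{G/L}^{2g-1}[\beta+\ell\rho_H-\ell w\rho_H].$$
The simple $\cS(\Sigma^\circ)$-modules over $(\chi,z)$ are indexed by the $\beta$ with $d(\beta)\ne0$. The module indexed by $\beta$ has dimension $d(\beta)$. The completion of $\cS(\Sigma^\circ)$ at $(\chi,z)$ is as in Proposition~\ref{prop:descent}(b), with $X=\widetilde X$ and
\begin{equation}\label{eq:charpunctured}
\ch M\doteq\ell^{\delta_L+N_L}\,\sigma_{G/L}^{2g-1}\big|_{\bar\kappa+\ell\Lambda_L}.
\end{equation}
\end{thm}
\begin{proof}
Conjugating by $L$, we may assume that $\mu(x)$ lies in the standard Borel subgroup, and hence in $G^\circ$. We first prove \eqref{eq:charpunctured} for $M=M_{x,z}$, by moving $(x,z)$ in two families.

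\smallskip
\noindent\textbf{The first family.}
Let
$$\cX=L^{2g}\times_{T'/W_L}(q^{2\kappa}T')/W_L .$$
The map $L'\to T'/W_L$ is flat with irreducible fibers \cite{Ste65}. By Lemma~\ref{lem:commutator}, $\cX$ is irreducible. Let $\cX^\circ$ be the preimage of $\widetilde X^\circ$ in $\cX$. It is connected and contains $(x,z)$. By Proposition~\ref{prop:unram} and Lemma~\ref{lem:rigid}, the $\Lambda_L$-graded character of $M_{x_1,z_1}$ is constant on $\cX^\circ$ up to a monomial factor.

\smallskip
\noindent\textbf{The second family.}
Put $\lambda=\kappa+(\ell-1)\rho\in Q$, so that $q^{2\lambda}q^{2\rho}=q^{2\kappa}$. Let
$$\cY=\{(x_1,t)\in L^{2g}\times q^\lambda T':\ \mu(x_1)=t^{2\ell}\}.$$
This variety is irreducible by Lemma~\ref{lem:commutator}. It maps to $\cX$ by $z_1=t^2q^{2\rho}$. By (R1), $u^+$ and the $K_\omega$ ($\omega\in P$) act on $V_{x_1}$, with $K_\omega^\ell=\omega(t)^\ell$. Define the graded subspace
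$$M^+_{x_1,t}=\{v\in V_{x_1}^{u^+}:\ K_\omega v=\omega(t)v\ \text{ for all }\omega\in P\}.$$
We compare two open subsets of $\cY$.

Let $\cY_1$ be the subset where $t^2q^{2\rho}$ is unramified. It is nonempty, because $z\in q^{2\kappa}T'$ and $\mu\colon L^{2g}\to L'$ is surjective. At a point of $\cY_1$, the baby Verma module is the simple module $E_{x_1,z_1}$, by (R2) and (R3). Hence $M^+_{x_1,t}=M_{x_1,z_1}$, compatibly with the action of $\cD^u$ and with the gradings.

Let $\cY_2$ be the subset where $V_{x_1}$ is free over $u^+$. By Lemma~\ref{lem:rigid}, the $V_{x_1}$ form a graded vector bundle \'etale locally. Over $\cY_2$ the $u^+$-invariants form a graded subbundle. So do the spaces $M^+_{x_1,t}$, which are the invariants of the finite group $P/\ell P$ acting on this subbundle by the operators $\omega(t)^{-1}K_\omega$. Thus $\ch M^+_{x_1,t}$ is constant on $\cY_2$ up to a monomial factor.

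Take $x'\in T^{2g}$ with a regular coordinate. Then $V_{x'}$ is projective over $u$, so $(x',q^\lambda)\in\cY_2$. By Proposition~\ref{prop:abelian} and \eqref{eq:F},
$$\ch M^+_{x',q^\lambda}=\bigl(\ell^{gr}e^{(\ell-1)\rho}\sigma^{2g-1}\bigr)\big|_{\lambda+\ell Q}\ \doteq\ \ell^{gr}\,\sigma^{2g-1}\big|_{\kappa+\ell Q}.$$
The nonempty open sets $\cY_1$ and $\cY_2$ meet. So $\ch M_{x,z}$ is the image of this character in $\bZ[\Lambda_L]$, up to a monomial factor. Lemma~\ref{lem:steinberg}(b) gives \eqref{eq:charpunctured}. In particular $M\neq0$, and $\cD^u$ is Azumaya at $(x,z)$.

\smallskip
\noindent\textbf{Conclusion.}
The point $(x,z)$ has closed orbit and stabilizer $H$, so Proposition~\ref{prop:descent} applies. It remains to decompose $M$.

Lift the projective action of $H$ on $M$ to a finite connected cover of $H$. The multiset of weights of $M$ is $W_H$-invariant, so its barycenter is fixed by $W_H$. The right side of \eqref{eq:charpunctured} has barycenter $0$, by Lemma~\ref{lem:steinberg}. After dividing degrees by $\ell$, the two multisets therefore differ by a $W_H$-fixed translation.

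By Weyl's character formula, the multiplicity of the irreducible representation of highest weight $\omega$ in a representation with weight multiplicities $m$ is
$$\sum_{w\in W_H}\sgn(w)\,m(\omega+\rho_H-w\rho_H).$$
Applied to \eqref{eq:charpunctured}, this gives $d(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro:punctured} and \ref{intro:local}]
For $G=\SL(n)$, the stabilizer of a semisimple representation is a product of general linear groups modulo scalars. It is always connected, and we have $W_H=W_\chi$ and $\rho_H=\rho_\chi$. Moreover $N_L=\sum_i\binom{n_i}2$. The coset $zT'$ is determined by the products of the $z_j$ over the blocks of $L$, so $\bar\kappa\equiv(\kappa_1,\dots,\kappa_k)$ modulo $\ell$. Thus Theorem~\ref{intro:punctured} is a special case of Theorem~\ref{thm:punctured}.

The map $\widetilde X\to G^{2g}$ is equivariant and \'etale at $(x,z)$, so it identifies the completed slices. Theorem~\ref{intro:local} follows from the last statements of Theorems~\ref{thm:closed} and \ref{thm:punctured}.
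\end{proof}

\end{document}
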